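\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=0.9in]{geometry}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Jcal}{\mathcal{J}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\Jbar}{\overline{\mathcal{J}}}

\title{Universal compactified Jacobians:\\ cohomological invariance and fixed divisor classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
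The rational Hodge structure on the cohomology of a fine compactified universal Jacobian $\Jbar_{g,n}^d(\sigma)$ is known to depend only on $g$ and $n$. We give a short proof, equivariant for any group of permutations of the markings preserving the stability conditions. The only Hodge theory required is Deligne's mixed Hodge structure on compactly supported cohomology. The main step is an elementary fact about graphs: an automorphism which fixes a stable multidegree also fixes a divisor class of degree one.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Universal Jacobians}\label{intro:interior}

Fix $g,n\geq 0$ with $2g-2+n>0$, and let $\Jcal_{g,n}^d\to\Mcal_{g,n}$ be the moduli space of degree $d$ line bundles on nonsingular pointed complex curves. Its rational cohomology does not depend on $d$, for a simple reason explained by Bae--Maulik--Shen--Yin \cite[Section 0.2]{BMSY}. When $g\geq 2$, for instance, the map
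\[
\Jcal_{g,n}^d\longrightarrow\Jcal_{g,n}^0\,,\qquad L\longmapsto L^{\otimes(2g-2)}\otimes\omega_C^{\otimes(-d)}
\]
is on each fiber an isogeny up to translation, and so it induces an isomorphism in rational cohomology. We will see that this argument, together with one lemma about graphs, also suffices for the compactifications.

\subsection{Compactified universal Jacobians}

To a stability condition $\sigma$ of degree $d$, Pagani and Tommasi \cite{PT} associate an extension
\[
\Jbar_{g,n}^d(\sigma)\longrightarrow\Mbar_{g,n}
\]
of the universal Jacobian, whose total space is a smooth and proper Deligne--Mumford stack. A subgroup of $S_n$ which preserves $\sigma$ acts on this stack by relabeling the markings.

\begin{theorem}\label{main}
Let $\sigma$ and $\sigma'$ be Pagani--Tommasi stability conditions over $\Mbar_{g,n}$, of arbitrary degrees $d$ and $d'$, and let $G\subseteq S_n$ be a subgroup preserving both. For every $i$, there is a $G$-equivariant isomorphism of $\Q$-Hodge structures
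\[
H^i(\Jbar_{g,n}^d(\sigma),\Q)\cong H^i(\Jbar_{g,n}^{d'}(\sigma'),\Q)\,.
\]
\end{theorem}

For $G=S_{n_1}\times\dots\times S_{n_p}$, including the trivial group, this is the main theorem of Pandharipande--Petersen--Schmitt--Wood \cite[Theorem 1.2]{PPSW}. Two approaches to it are known. The first combines the Decomposition Theorem with the support theorem of Migliorini--Shende--Viviani \cite[Theorem 1.7]{MSV}. See also \cite{BMSY} and \cite[Corollary B]{FPV}, as well as Wu's extension to degenerate stability conditions \cite{Wu}.

The second approach, that of \cite{PPSW}, sums Hodge Euler characteristics over boundary strata. The strata are compared there using Schmid's rigidity theorem, the Deligne--Saito decomposition in the derived category of mixed Hodge modules, and the spectral sequence of a torus bundle. They are matched using Dirichlet's theorem on primes and a numerical criterion for the existence of invariant stability conditions \cite[Remark 7.7]{FPV}.

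We take from \cite{PPSW} the plan of summing over strata, and replace both of these steps.
\begin{enumerate}[(1)]
\item A torsor under a family of generalized Jacobians has the same Hodge Euler characteristic as the family itself (Proposition \ref{torsor}). By additivity, the isogeny of Section \ref{intro:interior} is needed only over some open subset of the base, where any multisection provides it.
\item The stable multidegrees on a graph span the same permutation representation as the divisor classes of degree one (Lemma \ref{claim}). By character theory, this can be checked for one automorphism at a time, and the check is a short calculation with the Laplacian.
\end{enumerate}
The outcome is a formula, \eqref{formula} below, whose right side contains neither $d$ nor $\sigma$. None of the theorems named in the two preceding paragraphs is used, and we never need to know in which degrees stability conditions exist.

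\subsection{Further remarks}

The earlier approaches give information beyond Theorem \ref{main} which we do not recover. The support theorem compares direct images on $\Mbar_{g,n}$, and \cite{PPSW} constructs equivariant bijections between sets of stable multidegrees.

The map used in (1) is the classical one which shows that a torsor split by a cover of degree $N$ is killed by $N$. Related results appear in \cite[Appendix A]{BMSY} for abelian schemes and in \cite[Theorem A.9]{BD} for linear groups. Step (2) rests on comparing fixed classes with fixed divisors, an idea familiar from the period--index problem \cite{Lic} and from automorphisms of curves \cite[Appendix]{AG}. Closely related permutation representations, on lattice points of graphical zonotopes, are studied in \cite{KST} for complete graphs and in \cite{MMP} in general.

\section{Cohomology of torsors}

\subsection{Hodge Euler characteristics}

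In this section, stacks are separated Deligne--Mumford stacks of finite type over $\C$. Cohomology always has rational coefficients, so it can be computed on coarse spaces, and $H_c^*([X/A])=H_c^*(X)^A$ for a finite group $A$. The groups $H^i_c(X)$ carry graded-polarizable mixed Hodge structures, compatible with proper pullback and with the long exact sequence of an open substack. If $X$ is smooth and proper, then $H^i(X)$ is pure of weight $i$ \cite{Del}.

\begin{defin}
For a finite group $G$ acting on a stack $X$, put
\[
\chi_c^G(X)=\sum_i(-1)^i\,[H^i_c(X)]
\]
in the Grothendieck ring of graded-polarizable mixed Hodge structures with $G$-action.
\end{defin}

The long exact sequence gives $\chi_c^G(X)=\chi_c^G(U)+\chi_c^G(X\setminus U)$ for every $G$-stable open substack $U$. We recall two standard facts.

\begin{lemma}\label{standard}
Let a finite group $G$ act on stacks $X$ and $Y$.
\begin{enumerate}[(a)]
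\item If an equivariant morphism $Y\to X$ is bijective on isomorphism classes of complex points, then $\chi_c^G(Y)=\chi_c^G(X)$.
\item If $X$ is smooth and proper, then $\chi_c^G(X)$ determines each $H^i(X)$ as a Hodge structure with $G$-action.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), pass to reduced coarse spaces. In characteristic zero, a bijective morphism of reduced spaces is an isomorphism over a dense open subset of the target. The largest such subset is $G$-stable, so additivity and Noetherian induction apply.

For (b), the weight $i$ part of $\chi_c^G(X)$ is $(-1)^i[H^i(X)]$. Polarizable Hodge structures of weight $i$ form a semisimple category, and by averaging so do those with $G$-action. Hence the class of $H^i(X)$ determines it up to isomorphism.
\end{proof}

\subsection{Torsors}

\begin{proposition}\label{torsor}
Let a finite group $A$ act on a stack $B$. Let $J\to B$ be a commutative group scheme which is an extension of an abelian scheme by a torus, and let $P\to B$ be a $J$-torsor. Suppose that these data are $A$-equivariant, that is, pulled back from $[B/A]$. Then
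\[
\chi_c^A(P)=\chi_c^A(J)\,.
\]
\end{proposition}

\begin{proof}
By additivity and Noetherian induction, we may replace $[B/A]$ by any nonempty open substack. Choose an \'etale map $Z\to[B/A]$ from a nonempty affine scheme over which the torsor has a section $s$. Restricting to the open locus where the geometric fibers of $Z$ have the largest cardinality, we may assume that $Z\to[B/A]$ is finite \'etale of constant degree $N\geq1$ \cite[Section 18.2]{EGA}. Define
\[
\phi\colon P\longrightarrow J\,,\qquad \phi(x)=\sum_{z\in Z_b}\bigl(x-s(z)\bigr)\quad\text{for }x\in P_b\,.
\]
This formula gives a morphism on any \'etale chart of $[B/A]$ where $Z$ splits, and it is symmetric in the sheets of $Z$. It therefore descends to an $A$-equivariant morphism over $B$. On such a chart, one sheet identifies $P$ with $J$, and $\phi$ becomes multiplication by $N$ followed by a translation. In particular, $\phi$ is finite.

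Multiplication by $N$ on a fiber $J_b$ is the quotient by the finite group of translations $J_b[N]$. Since $J_b$ is connected, translations act trivially on $H_c^*(J_b)$. Thus $\phi_b^*\colon H_c^*(J_b)\to H_c^*(P_b)$ is bijective. Taking $\Aut(b)$-invariants gives the same statement for the fibers of the coarse spaces. By proper base change, $\phi$ identifies the compactly supported direct images of $\Q_J$ and $\Q_P$ on the coarse space of $B$. Hence $\phi^*\colon H_c^*(J)\to H_c^*(P)$ is bijective. Being pullback by a proper equivariant map, it is an isomorphism of mixed Hodge structures with $A$-action.
\end{proof}

\section{Boundary stratifications}

\subsection{Sheaves on stable curves}\label{sec:sheaves}

Following \cite{PT}, we work with simple rank one torsion-free sheaves, with scalar automorphisms removed. The description by line bundles on quasi-stable curves used in \cite{PPSW} is equivalent \cite{EP}.

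A rank one torsion-free sheaf $F$ on a nodal curve $C$ has the form $\nu_*L$. Here $\nu\colon C_0\to C$ normalizes the nodes where $F$ is not locally free, and $L=\nu^*F/\text{torsion}$ is a line bundle. The sheaf $F$ is simple exactly when $C_0$ is connected; see \cite{OS} and \cite[Section 2]{PT}.

A \emph{type} is a pair $\tau=(\Gamma,\Gamma_0)$, where $\Gamma$ is a stable graph of genus $g$ with $n$ labeled legs and $\Gamma_0$ is a connected spanning subgraph. A simple sheaf on a stable pointed curve has a type, formed by the dual graphs of $C$ and $C_0$. Its \emph{multidegree} is the multidegree of $L$, an element of $\Z^{V(\Gamma)}$.

Fix a type $\tau$. Over $\Mcal_\Gamma=\prod_{v\in V(\Gamma)}\Mcal_{g(v),n(v)}$, glue the universal curves along the edges of $\Gamma_0$. For $D\in\Z^{V(\Gamma)}$, let
\[
\Jcal_\tau^D\longrightarrow\Mcal_\Gamma
\]
be the multidegree $D$ part of the relative Picard space of this family. The generalized Jacobian $\Jcal_\tau^0$ is an extension of an abelian scheme by a torus, and $\Jcal_\tau^D$ is a torsor under it \cite[Chapter 9]{BLR}. Gluing the remaining edges gives a finite map $\nu$ to a family of stable curves. Pushforward along $\nu$ preserves flatness over the base and commutes with base change, so $L\mapsto\nu_*L$ is a morphism from $\Jcal_\tau^D$ to the stack of simple sheaves.

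\subsection{Pagani--Tommasi stability conditions}

Let $\Gamma_0$ be a finite connected graph with vertex set $V$. A \emph{divisor} is an element of $\Z^V$, and its \emph{degree} is the sum of its values. The Laplacian $\Delta\colon\Z^V\to\Z^V$ is given by
\[
(\Delta f)(v)=\sum_{\text{edges }vw}\bigl(f(v)-f(w)\bigr)\,.
\]
It commutes with automorphisms of $\Gamma_0$, and its image lies in degree zero. By the maximum principle, its kernel consists of the constant functions. We write $\Pic^r(\Gamma_0)$ for the finite set of classes of degree $r$ in $\Z^V/\Delta\Z^V$.

A stability condition $\sigma$ of degree $d$ assigns to each type $\tau=(\Gamma,\Gamma_0)$ a set $\sigma(\tau)$ of divisors of degree $r=d-|E(\Gamma)\setminus E(\Gamma_0)|$. Of the axioms in \cite[Section 4]{PT}, we use two:
\begin{enumerate}[(i)]
\item the map $\sigma(\tau)\to\Pic^r(\Gamma_0)$ is bijective;
\item every isomorphism $\tau\to\tau'$ carries $\sigma(\tau)$ to $\sigma(\tau')$.
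\end{enumerate}
The stack $\Jbar_{g,n}^d(\sigma)$ is the open substack of simple sheaves whose type $\tau$ and multidegree $D$ satisfy $D\in\sigma(\tau)$.

Let $G\subseteq S_n$ be a subgroup. A \emph{$G$-isomorphism} of types is defined like an isomorphism, except that it may permute the labels of the legs by an element of $G$. To say that $G$ preserves $\sigma$ is to say that (ii) holds for $G$-isomorphisms, and we now assume this. Let $A_\tau$ be the finite group of $G$-automorphisms of $\tau$, and let $\rho\colon A_\tau\to G$ record the permutation of the legs. By relabeling components and special points, $A_\tau$ acts on $\Mcal_\Gamma$, on $\Jcal_\tau^0$, and on
\[
P_\tau=\coprod_{D\in\sigma(\tau)}\Jcal_\tau^D\,.
\]
We let it act on $G\times P_\tau$ by $a\cdot(h,y)=(h\rho(a)^{-1},ay)$. This commutes with left multiplication by $G$.

\begin{proposition}\label{strata}
Let $\tau$ run over representatives of the finitely many $G$-isomorphism classes of types. The $G$-equivariant morphism
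\[
\coprod_\tau\,[(G\times P_\tau)/A_\tau]\longrightarrow\Jbar_{g,n}^d(\sigma)\,,\qquad(h,L)\longmapsto h\cdot\nu_*L\,,
\]
is bijective on isomorphism classes of complex points.
\end{proposition}

\begin{proof}
A point $(h,L)$ of $G\times P_\tau$ gives a point $x$ of $\Jbar_{g,n}^d(\sigma)$, together with a $G$-isomorphism from $\tau$ to the type of $x$. Conversely, such a pair determines $(h,L)$ up to isomorphism: $h$ is the permutation of the legs, and $L$ is recovered as in Section \ref{sec:sheaves}. Its multidegree lies in $\sigma(\tau)$ because $G$ preserves $\sigma$. For a given $x$, exactly one of the representatives $\tau$ admits $G$-isomorphisms to the type of $x$, and $A_\tau$ permutes these simply transitively.
\end{proof}

The last ingredient is a statement about graphs alone. For a finite set $\Sigma$ with a group action, $\Q[\Sigma]$ denotes the permutation representation, regarded as a Hodge structure of type $(0,0)$.

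\begin{lemma}\label{claim}
Let a finite group $A$ act on a finite connected graph $\Gamma_0$. Let $r\in\Z$, and let $\Sigma$ be an $A$-stable set of divisors mapping bijectively to $\Pic^r(\Gamma_0)$. Then
\[
\Q[\Sigma]\cong\Q[\Pic^1(\Gamma_0)]
\]
as representations of $A$.
\end{lemma}

We first deduce the theorem, and prove the lemma in Section \ref{sec:claim}.

\begin{proof}[Proof of Theorem \ref{main}]
Over the base $\sigma(\tau)\times\Mcal_\Gamma$, the stack $P_\tau$ is an $A_\tau$-equivariant torsor under $\sigma(\tau)\times\Jcal_\tau^0$. Proposition \ref{torsor} and Lemma \ref{claim} give
\[
\chi_c^{A_\tau}(P_\tau)=\bigl[\Q[\sigma(\tau)]\bigr]\cdot\chi_c^{A_\tau}(\Jcal_\tau^0)=\bigl[\Q[\Pic^1(\Gamma_0)]\bigr]\cdot\chi_c^{A_\tau}(\Jcal_\tau^0)\,.
\]
The functor $W\mapsto(\Q[G]\otimes W)^{A_\tau}$ is exact, and it sends $H_c^i(P_\tau)$ to $H_c^i([(G\times P_\tau)/A_\tau])$ with its $G$-action. Apply this functor and sum over $\tau$. By Proposition \ref{strata} and Lemma \ref{standard}(a),
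\begin{equation}\label{formula}
\chi_c^G(\Jbar_{g,n}^d(\sigma))=\sum_{\tau=(\Gamma,\Gamma_0)}\ \sum_i(-1)^i\Bigl[\bigl(\Q[G]\otimes\Q[\Pic^1(\Gamma_0)]\otimes H_c^i(\Jcal_\tau^0)\bigr)^{A_\tau}\Bigr]\,.
\end{equation}
The right side depends only on $g$, $n$ and $G$. The theorem now follows from Lemma \ref{standard}(b).
\end{proof}

\subsection{Proof of the combinatorial lemma}\label{sec:claim}

Keep the notation of Lemma \ref{claim}, and let $V$ be the vertex set of $\Gamma_0$. An element $\gamma\in A$ acts on divisors by $(\gamma D)(v)=D(\gamma^{-1}v)$.

\begin{lemma}\label{fixed}
If $\gamma$ fixes an element of $\Sigma$, then it fixes an element of $\Pic^1(\Gamma_0)$.
\end{lemma}

\begin{proof}
Let $m$ be the greatest common divisor of the lengths of the orbits of $\gamma$ on $V$. The degrees of fixed divisors are exactly the multiples of $m$, so $m$ divides $r$ by hypothesis. The degrees of fixed classes form a subgroup of $\Z$ containing $m\Z$. It is therefore enough to find a fixed class of degree prime to $m$.

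Choose a vertex $v$ in each orbit, and let $u\in\Z^V$ be the indicator function of the set of all the vertices $\gamma^{jm}v$. Since $m$ divides every orbit length,
\[
u+\gamma u+\dots+\gamma^{m-1}u=1\,.
\]
In particular, the mean value of $u$ is $1/m$. Applying $\Delta$ and summing over an orbit $O$ gives $m\sum_{w\in O}(\Delta u)(w)=0$. Hence the partial sums $D(\gamma^jv)=\sum_{i=1}^j(\Delta u)(\gamma^iv)$ define a divisor $D$, which satisfies
\[
D-\gamma D=\Delta u\,.
\]
So the class of $D$ is fixed. We show that its degree is prime to $m$.

Put $k=m/\gcd(m,\deg D)$. Then $m$ divides $r-k\deg D$, so there is a fixed divisor $E$ such that $kD+E$ has degree $r$. Let $kD+E-\Delta f$, with $f\in\Z^V$, be the unique representative of its class in $\Sigma$. The class is fixed and $\gamma\Sigma=\Sigma$, so this representative is fixed as well. Applying $1-\gamma$ to it yields
\[
\Delta(ku-f+\gamma f)=0\,.
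\]
The integer-valued function $ku-f+\gamma f$ is thus constant, and its mean value is $k/m$. Therefore $m$ divides $k$, which means that $\gcd(m,\deg D)=1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{claim}]
A rational representation of a finite group is determined by its character. So we must show that each $\gamma\in A$ has equally many fixed points on $\Sigma$ and on $\Pic^1(\Gamma_0)$. If $\gamma$ fixes a class $\delta\in\Pic^1(\Gamma_0)$, then translation by $(1-r)\delta$ is a $\gamma$-equivariant bijection from $\Sigma\cong\Pic^r(\Gamma_0)$ to $\Pic^1(\Gamma_0)$. If $\gamma$ fixes no such class, then both numbers are zero by Lemma \ref{fixed}.
\end{proof}

\begin{remark}
The existence of $\Sigma$ is essential, since $\Q[\Pic^r(\Gamma_0)]$ can depend on $r$. Let $\Gamma_0$ consist of two vertices joined by $t$ edges, and let $\gamma$ exchange the vertices. Then $\Pic^r(\Gamma_0)\cong\Z/t\Z$, with $\gamma$ acting by $x\mapsto r-x$. For $t$ even, there are two fixed classes when $r$ is even and none when $r$ is odd. In the first case only one of the two classes contains a fixed divisor, so there is no $\gamma$-stable set of representatives.
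\end{remark}

\subsection{Computation}

Formula \eqref{formula} can be evaluated without choosing a stability condition. Take $(g,n)=(1,1)$ and write $\mathbb L=[\Q(-1)]$. There are three types, and $\Pic^1(\Gamma_0)$ is a point for each. Nonsingular curves contribute $\mathbb L^2+\mathbb L$. On the nodal curve, line bundles contribute $\mathbb L$, the class of $\mathbb G_m$ modulo inversion, and the remaining sheaf contributes $1$. The total is $\mathbb L^2+2\mathbb L+1$, in agreement with $\Jbar_{1,1}^d(\sigma)\cong\Mbar_{1,2}$. For calculations in genus two by the method of \cite{PPSW}, see Fava \cite{Fav}.

\begin{thebibliography}{99}

\bibitem{AG} J.~E.~Andersen and J.~Grove. Automorphism fixed points in the moduli space of semistable bundles. arXiv:math/0205099.

\bibitem{BMSY} Y.~Bae, D.~Maulik, J.~Shen, and Q.~Yin. The intrinsic cohomology ring of the universal compactified Jacobian over the moduli space of stable curves. arXiv:2509.05577.

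\bibitem{BD} K.~Behrend and A.~Dhillon. On the motive of the stack of bundles. arXiv:math/0512640.

\bibitem{BLR} S.~Bosch, W.~L\"utkebohmert, and M.~Raynaud. \emph{N\'eron models}. Springer, 1990.

\bibitem{Del} P.~Deligne. Th\'eorie de Hodge II, III. \emph{Publ. Math. IH\'ES} 40 (1971) and 44 (1974).

\bibitem{EP} E.~Esteves and M.~Pacini. Semistable modifications of families of curves and compactified Jacobians. \emph{Ark. Mat.} 54 (2016).

\bibitem{Fav} M.~Fava. Cohomology of the fine compactified universal Jacobians $\overline J_2$ and $\overline J_{2,1}$. arXiv:2610.01829.

\bibitem{FPV} M.~Fava, N.~Pagani, and F.~Viviani. A complete classification of modular compactifications of the universal Jacobian. arXiv:2603.05455.

\bibitem{EGA} A.~Grothendieck. \'El\'ements de g\'eom\'etrie alg\'ebrique IV, quatri\`eme partie. \emph{Publ. Math. IH\'ES} 32 (1967).

\bibitem{KST} M.~Konvalinka, R.~Sulzgruber, and V.~Tewari. Trimming the permutahedron to extend the parking space. arXiv:2004.12093.

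\bibitem{Lic} S.~Lichtenbaum. Duality theorems for curves over $p$-adic fields. \emph{Invent. Math.} 7 (1969).

\bibitem{MMP} M.~Mauri, L.~Migliorini, and R.~Pagaria. Combinatorial decomposition theorem for Hitchin systems via zonotopes. arXiv:2209.00621.

\bibitem{MSV} L.~Migliorini, V.~Shende, and F.~Viviani. A support theorem for Hilbert schemes of planar curves, II. \emph{Compos. Math.} 157 (2021). arXiv:1508.07602.

\bibitem{OS} T.~Oda and C.~S.~Seshadri. Compactifications of the generalized Jacobian variety. \emph{Trans. Amer. Math. Soc.} 253 (1979).

\bibitem{PT} N.~Pagani and O.~Tommasi. Stability conditions for line bundles on nodal curves. arXiv:2309.08509.

\bibitem{PPSW} R.~Pandharipande, D.~Petersen, J.~Schmitt, and S.~Wood. Universal compactified Jacobians: cohomological invariance and boundary combinatorics. With an appendix by J.~Feusi and Q.~Yin. arXiv:2604.18377.

\bibitem{Wu} Y.~Wu. Support theorem of universal compactified Jacobians. arXiv:2605.03097.

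\end{thebibliography}

\end{document}
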